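\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Acr}{\mathbf{A}_{\mathrm{cris}}}
\newcommand{\Bcr}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\OAcr}{\mathbf{OA}_{\mathrm{cris}}}
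\newcommand{\OBcr}{\mathbf{OB}_{\mathrm{cris}}}
\newcommand{\OBst}{\mathbf{OB}_{\mathrm{st}}}
\newcommand{\OBdR}{\mathbf{OB}_{\mathrm{dR}}}
\newcommand{\Tcr}{T_{\mathrm{cris}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mm}{\mathrm{m}}

\begin{document}

\title[Strongly divisible lattices of arbitrary weight]{Strongly divisible lattices of arbitrary weight over complete discrete valuation fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime, and let $L$ be any complete discrete valuation field of mixed characteristic $(0,p)$. For every $r \geq 0$, we show that Breuil's strongly divisible lattices of weight $r$ are classified by certain pairs of lattices in semistable representations of $\mathrm{Gal}(\overline{L}/L)$. For $r \leq p-2$, this removes all hypotheses on $L$ from the theorems of Liu and Moon. For $r = p-1$, it removes the unipotence hypothesis from a theorem of Gao, at the price of one explicit mod $p$ invariant. In this weight the functor $\Tcr$ is never essentially surjective, and it is fully faithful if and only if $L$ is absolutely unramified. As an application, we classify lattices in certain representations with Hodge-Tate weights in $[0, e_F(p-2)]$ and coefficients in a field $F$ of ramification index $e_F$.
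\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $p$ be a prime, and let $L$ be a complete discrete valuation field of mixed characteristic $(0,p)$, with residue field $k$ and absolute ramification index $e$. We assume nothing further about $p$ or $L$. Write $G_L = \mathrm{Gal}(\overline{L}/L)$, and let $I_L$ be the inertia subgroup and $\chi$ the cyclotomic character. Fix a Cohen subring $\cO_{L_0} \subset \cO_L$ and a uniformizer $\pi$, with Eisenstein polynomial $E(u) \in \cO_{L_0}[u]$. Let $S$ be the $p$-adic completion of the PD-envelope of $\cO_{L_0}[\![u]\!] \to \cO_L$.

A semistable representation $V$ of $G_L$ with Hodge-Tate weights in $[0,r]$ has a Breuil module $\sD(V)$, which is a free $S[p^{-1}]$-module with Frobenius, filtration, monodromy and connection. A \textit{strongly divisible lattice of weight} $r$ is a free $S$-lattice $\sM \subset \sD(V)$, stable under monodromy and connection, such that
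\[
\varphi(\sM \cap \Fil^r \sD(V)) \subset p^r \sM.
\]
These form a category $\Mod_S^r$, and one puts $\Tcr(\sM) = \Hom_{S, \Fil^r, \varphi}(\sM, \Acr) \subset V$.

For perfect $k$ and $r \leq p-2$, Breuil conjectured \cite{Bre02}, and Liu proved \cite{Liu08}, that $\Tcr$ identifies strongly divisible lattices with $G_L$-stable lattices. Moon \cite[Thm.~1.1]{Moon} extended this to the case where $p \geq 3$, $k$ has a finite $p$-basis, and $L = L_0 \otimes_{K_0} K$ for a field $K$ with perfect residue field. Using Moon's theorem, Diaz-Wahl \cite{DW} recently obtained a version over small semistable base rings when $er < p-1$. That weight $p-1$ behaves differently has been known since \cite{FL82}. In this weight, Gao \cite{Gao17} proved the classification for unipotent representations and perfect $k$. Lattices in semistable representations of all weights can be classified by other objects, such as $(\varphi, \hat{G})$-modules \cite{Liu10} and log prismatic $F$-crystals \cite{DLMS}, but these results do not describe $\Mod_S^r$.

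We determine the category $\Mod_S^r$, with its definition unchanged, for every $L$, $p$ and $r$. By restriction to a field with residue field $\overline{k}$, an $I_L$-stable lattice $T \subset V$ has a Kisin module $\fM(T)$ over $W(\overline{k})[\![u]\!]$. Each $x \in T$ gives a map $\overline{x}$ from $\fM(T)$ to the tilt $\cO_{\overline{L}}^{\flat}$, whose valuation we normalize by $v(\underline{p}) = 1$. We call $T$ \textit{small} if $r \leq p-1$, or if $r \geq p$ and
\[
\varphi(\fM(T)) \subset p\fM(T) + E(u)^{r-p+1}\fM(T).
\]
Let $V^{\mm} \subset V$ be the largest subspace on which $I_L$ acts by $\chi^r$. For small $T$, define lattices $T^- \subset T \subset T^+$ by
\[
T^- = \Big\{x \in T ~\Big|~ v(\overline{x}(m)) > \frac{r}{p-1} - 1 \text{ for all } m \in \fM(T)\Big\}, \quad T^+ = T + \frac{1}{p}(T \cap V^{\mm}).
\]
Let $\mathrm{Pair}_L^r$ be the category of pairs of $G_L$-stable lattices, in some $V$ as above, which are of the form $(T^-, T^+)$ for a small $I_L$-stable lattice $T$. Morphisms are the $G_L$-equivariant maps respecting both lattices. The lattice $T$ is not part of the data.

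\begin{thm}[Theorem \ref{thm:main}] \label{thm:intro-1}
For any $L$, $p$ and $r \geq 0$, the category $\Mod_S^r$ is anti-equivalent to $\mathrm{Pair}_L^r$. The $S$-lattice attached to the Kisin module of a $G_L$-stable lattice $T$ is strongly divisible exactly when $T$ is small, and it then corresponds to $(T^-, T^+)$.
\end{thm}

If $r \leq p-2$, then $T^- = T$. So Moon's theorem holds for all fields. Its range of weights cannot be enlarged for any of them.

\begin{thm}[Corollaries \ref{cor:low} and \ref{cor:sharp}] \label{thm:intro-2}
For any $L$, the functor $\Tcr$ is an anti-equivalence between $\Mod_S^r$ and the category of $G_L$-stable lattices in semistable representations with Hodge-Tate weights in $[0,r]$ if and only if $r \leq p-2$.
\end{thm}

In weight $p-1$, Theorem \ref{thm:intro-1} can be stated without Kisin modules. Let $V/V^{\circ}$ be the maximal unramified quotient of $V$. For a lattice $\Lambda \subset V$, write $\Lambda^{\mm} = \Lambda \cap V^{\mm}$ and $\Lambda^{\circ} = \Lambda \cap V^{\circ}$.

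\begin{thm}[Theorem \ref{thm:boundary}, Corollary \ref{cor:sharp}] \label{thm:intro-3}
The category $\Mod_S^{p-1}$ is anti-equivalent to the category of pairs $(\Lambda, \rho)$, where
\begin{itemize}
\item $\Lambda$ is a $G_L$-stable lattice in a semistable representation with Hodge-Tate weights in $[0, p-1]$;
\item $\rho\colon \Lambda^{\circ} \to \Lambda^{\mm}/p\Lambda^{\mm}$ is a $G_L$-equivariant homomorphism which extends the projection of $\Lambda^{\mm}$ and kills $(\sigma-1)\Lambda$ for all $\sigma \in I_L$.
\end{itemize}
The functor $\Tcr$ is $(\Lambda, \rho) \mapsto \Lambda$. It is fully faithful if and only if $e = 1$.
\end{thm}

Gao's theorem is the case where $k$ is perfect and $V^{\mm} = 0$. To our knowledge, Theorem \ref{thm:intro-3} and the case $r \geq p$ of Theorem \ref{thm:intro-1} are new even for finite extensions of $\Q_p$.

For $r \geq p$ not every lattice is small. However, smallness only concerns $\fM(T)/p$, and it can hold when the Hodge-Tate weights are far apart. The next result multiplies Breuil's range by the ramification index of the coefficient field. For $F = \Q_p$, its condition on the filtration is empty.

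\begin{thm}[Theorem \ref{thm:coeff}] \label{thm:intro-4}
Let $F \subset L$ be a finite extension of $\Q_p$ with ramification index $e_F$, and let $r \leq e_F(p-2)$. Let $V$ be an $F$-linear semistable representation with Hodge-Tate weights in $[0,r]$, and let $D = D_{\mathrm{st}}(V)$. Suppose that the two actions of $F$ on $D_L/\Fil^r D_L$ agree. Then the $G_L$-stable $\cO_F$-lattices in $V$ correspond bijectively to the $\cO_F$-stable strongly divisible lattices of weight $r$ in $\sD(V)$.
\end{thm}

As in \cite{Liu08} and \cite{Moon}, we pass through Kisin modules and through a field with perfect residue field. The earlier proofs rest on an equivalence between Kisin modules and $S$-modules \cite{CL09, Gao17, Gao20}, which fails in our setting. Three steps replace it. First, strong divisibility in any weight forces a bound on the height modulo $p$ (Proposition \ref{prop:criterion}). Second, under this bound, descent from $S$ to $\cO_{L_0}[\![u]\!]$ reduces to an Artin-Schreier equation (Proposition \ref{prop:kisin-basis}). Thus a descent exists after an unramified extension, and the pair $(T^-, T^+)$ measures its non-uniqueness. Third, a valuation estimate shows that, if the $S$-lattice is stable under monodromy and connection, then every descent comes from an $I_L$-stable lattice (Proposition \ref{prop:connection}). We use Kisin's theory \cite{Kis06} and its comparison with Breuil modules after inverting $p$, but no known case of Breuil's conjecture. We do not revisit the cohomological part of \cite{Moon}.

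Section \ref{sec:semistable} sets up period rings and Breuil modules for an arbitrary residue field. Section \ref{sec:kisin} studies the Kisin modules of small lattices. Theorem \ref{thm:intro-1} is proved in Section \ref{sec:sd}, and Section \ref{sec:high} treats the weights $r \geq p-1$ in more detail.

\section{Semistable representations in arbitrary residue field case} \label{sec:semistable}

\subsection{Period rings}

Choose $\tau_j \in \cO_{L_0}$ $(j \in J)$ lifting a $p$-basis of $k$, where $J$ may be infinite. Let $\varphi$ be the Frobenius lift on $\cO_{L_0}$ with $\varphi(\tau_j) = \tau_j^p$. Put $L_0 = \cO_{L_0}[p^{-1}]$, $J_0 = J \sqcup \{0\}$ and $\tau_0 = \pi$. Write $\cO^{\flat} = \cO_{\overline{L}}^{\flat}$, with fraction field $C^{\flat}$. Fix compatible systems $\underline{\tau_j} \in \cO^{\flat}$ of $p$-power roots of $\tau_j$, and a compatible system $\underline{\epsilon}$ of primitive $p$-power roots of unity. Define $c = (c_j)\colon G_L \to \Z_p^{J_0}$ by $\sigma(\underline{\tau_j}) = \underline{\epsilon}^{c_j(\sigma)}\underline{\tau_j}$, and let
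\[
G_{\infty} = c^{-1}(0), \quad I_{\infty} = G_{\infty} \cap I_L, \quad \Sigma = \{\sigma \in G_L ~|~ c_j(\sigma) \neq 0 \text{ for at most one } j\}.
\]
The residue field of $\overline{L}^{G_\infty}$ is purely inseparable over $k$, so $G_L = G_{\infty} I_L$.

\begin{lem} \label{lem:generate}
The map $c$ induces a bijection $G_L/G_{\infty} \to \Z_p^{J_0}$, and $\Sigma$ generates a dense subgroup of $G_L$.
\end{lem}

\begin{proof}
Injectivity is clear. Let $J' \subset J$ be finite. Adjoining $p^m$-th roots of the $\tau_j$ for $j \in J' \sqcup \{0\}$ gives an extension of residue degree $p^{m|J'|}$ and ramification index $p^m$. So all choices of such roots are conjugate, and $c$ is surjective by compactness. Let $H \supset G_{\infty}$ be the closed subgroup generated by $\Sigma$. Since $c(\sigma\sigma') = c(\sigma) + \chi(\sigma)c(\sigma')$, the compact set $c(H)$ contains all finitely supported vectors. Hence $H = G_L$.
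\end{proof}

Let $\breve{L}$ be the completion of the maximal unramified extension of $L$, with Cohen ring $\cO_{\breve{L}_0} \supset \cO_{L_0}$. Let $K_g$ be the completion of the field obtained by adjoining to $\breve{L}$ the chosen roots of the $\tau_j$ for $j \in J$. It has uniformizer $\pi$ and residue field $\overline{k}$. There is a $\varphi$-equivariant embedding $\cO_{L_0} \subset W(\overline{k})$ with $K_g = L \otimes_{\cO_{L_0}} W(\overline{k})$, and $I_{\infty}$ is the absolute Galois group of $K_g(\pi^{1/p^{\infty}})$. Note that $K_g$ does not change if $L$ is replaced by $\breve{L}$.

For a $\varphi$-stable Cohen ring $\cO$ with $\cO_{L_0} \subset \cO \subset W(\overline{k})$, let $\fS_{\cO} = \cO[\![u]\!]$ with $\varphi(u) = u^p$. Its completed PD-envelope along $E = E(u)$ is
\[
S_{\cO} = \Big\{\sum_{i \geq 0} a_i \frac{u^i}{\lfloor i/e \rfloor!} ~\Big|~ a_i \in \cO,~ a_i \to 0\Big\} \subset \cO[p^{-1}][\![u]\!].
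\]
We drop the subscript for $\cO = \cO_{L_0}$, and we write $\fS_g$, $S_g$ for $\cO = W(\overline{k})$. An element $s \in S_{\cO}$ is a unit if and only if $s(0) \in \cO^{\times}$. For example, $\varphi(E)/p$ is a unit. The ideal $\Fil^i S_{\cO}$ is the kernel of $S_{\cO} \to \cO[p^{-1}][u]/(E^i)$.

Let $\Ainf = W(\cO^{\flat}) \subset \Acr \subset \Bcr^+ \subset \BdR^+$ be Fontaine's rings. Put $\mu = [\underline{\epsilon}]-1$, $t = \log[\underline{\epsilon}]$ and $\Bcr = \Bcr^+[t^{-1}]$. We embed $\fS_g \subset \Ainf$ and $S_g \subset \Acr$ by $u \mapsto [\underline{\pi}]$. Then $\tau_j \mapsto [\underline{\tau_j}]$ for $j \in J$. For a matrix $X$ over $C^{\flat}$, let $v(X)$ be the least valuation of an entry. For a matrix $X$ over $\Ainf$, let $\overline{X}$ be its reduction modulo $p$, and put $v(X) = v(\overline{X})$. Thus $v(E) = v(u^e) = 1$ and $v(\mu) = p/(p-1)$.

\begin{lem} \label{lem:rings}
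\begin{enumerate}
\item $S_{\cO}[p^{-1}] \cap \Acr = S_{\cO}$.
\item Let $a \in \Ainf$. Then $a \in p\Acr$ if and only if $v(a) \geq p$. If $a \in p^2\Acr$, then $v(a) \geq 2p$.
\item The elements $\mu^{m-1}/m!$ $(m \geq 1)$ lie in $\Acr$ and tend to $0$. Moreover, $t/\mu \in \Acr^{\times}$.
\item $\Ainf \cap \mu^m \Bcr^+ = \mu^m \Ainf$ for all $m \geq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\fS_{\cO}/p^m \to \Ainf/p^m$ is faithfully flat, as one checks modulo $p$, and $\Acr/p^m = \Ainf \otimes_{\fS_{\cO}} S_{\cO}/p^m$. This gives (1). It also shows that $\Ainf \cap p^m\Acr$ is generated by $\fS \cap p^m S$, so (2) follows from the description of $S$.

By (2), $\mu^{p-1}/p$ lies in the PD-ideal $\Fil^1 \Acr$. So $\mu^{m-1} \in p^q q!\Acr$ for $q = \lfloor (m-1)/(p-1) \rfloor \geq v_p(m!)$. It follows that $t/\mu = \sum_{m \geq 1} (-\mu)^{m-1}/m$ lies in $1 + \Fil^1\Acr$, which proves (3). Part (4) follows by induction from $\mu\Ainf = \{a \in \Ainf ~|~ \varphi^i(a) \in \Fil^1\BdR^+ \text{ for all } i \geq 0\}$; see \cite[Prop.~5.1.3]{Fon94} and \cite[Lem.~3.2.2]{Liu10}.
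\end{proof}

\subsection{Semistable representations} \label{sec:breuil-module}

For the period rings of this subsection and their functoriality, we refer to \cite[Sec.~3, 4]{Ohk13}, which extends \cite{Bri06} to arbitrary $k$. The ring $\OAcr$ is an $\cO_{L_0}$-algebra, and it is the $p$-adically completed PD-polynomial ring over $\Acr$ in the variables $X_j = \tau_j - [\underline{\tau_j}]$, $j \in J$. Let $\OBcr = \OAcr[p^{-1}, t^{-1}]$. Let $\OBst = \OBcr[\mathfrak{u}]$ be the polynomial ring with $\sigma(\mathfrak{u}) = \mathfrak{u} + c_0(\sigma)t$ and $\varphi(\mathfrak{u}) = p\mathfrak{u}$. We embed it in $\OBdR$ by $\mathfrak{u} \mapsto \log([\underline{\pi}]/\pi)$. The $\Bcr$-linear derivations
\[
N_0 = -\partial/\partial \mathfrak{u}, \qquad N_j = \tau_j\, \partial/\partial X_j \quad (j \in J)
\]
commute with $G_L$ and satisfy $N_j\varphi = p\varphi N_j$.

\begin{rem}
Adjoining $\log[\underline{p}]$ instead of $\mathfrak{u}$ gives the same semistable representations. Indeed, let $\eta = \pi^e/p$ and $\underline{\eta} = \underline{\pi}^e/\underline{p}$, and let $\eta_0 \in \cO_{L_0}$ be congruent to $\eta$ modulo $\pi$. Then $\log([\underline{\eta}]/\eta_0)$ converges in $\OAcr[p^{-1}]$, and $\log[\underline{p}] \mapsto e\mathfrak{u} - \log([\underline{\eta}]/\eta_0)$ is a $G_L$-equivariant isomorphism of the two rings. The two images of this variable in $\OBdR$ differ by $\log(\eta/\eta_0) \in L$.
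\end{rem}

Fix $r \geq 0$. From now on, $V$ denotes a semistable representation of $G_L$ of dimension $n$ with Hodge-Tate weights in $[0,r]$, where $\chi$ has weight $1$. Let $D = D_{\mathrm{st}}(V) = \Hom_{G_L}(V, \OBst)$, so that $\OBst \otimes_{L_0} D \cong V^{\vee} \otimes \OBst$. After extension to $\OBdR$, this is a filtered isomorphism for the Hodge filtration on $D_L = L \otimes_{L_0} D$. The inclusion $L \subset K_g$ induces maps $\OBst \to \mathbf{B}_{\mathrm{st}}$ and $\OBdR \to \BdR$ which kill the $X_j$. They identify $W(\overline{k}) \otimes_{\cO_{L_0}} D$ with the filtered $(\varphi, N)$-module of $V|_{G_{K_g}}$. Likewise, $D_{\mathrm{st}}$ commutes with the base change $L \subset \breve{L}$.

Let $\sD = \sD(V) = S \otimes_{\cO_{L_0}} D$. On $S$ we have the derivations $N_0 = u\,\partial/\partial u$ and $N_j = \tau_j\, \partial/\partial \tau_j$ $(j \in J)$, and we extend them to $\sD$ by the Leibniz rule. Breuil's monodromy operator is $-N_0$, and the $N_j$ for $j \in J$ are the components of the connection. As in \cite{Bre97}, put $\Fil^0 \sD = \sD$ and
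\[
\Fil^{i+1}\sD = \{x \in \sD ~|~ N_0(x) \in \Fil^i \sD,~ x|_{u = \pi} \in \Fil^{i+1}D_L\}.
\]
Then $\Fil^i \sD$ contains $\Fil^i S \cdot \sD$ and maps onto $\Fil^i D_L$. We define $\sD_{\cO} = S_{\cO} \otimes D$, $\sD_g = S_g \otimes D$ and their filtrations in the same way. Since the conditions are $L_0$-linear,
\begin{equation} \label{eq:fil-base-change}
\sD_{\cO}/\Fil^r \sD_{\cO} = \cO \otimes_{\cO_{L_0}} (\sD/\Fil^r \sD).
\end{equation}
We will often use the following fact. If a basis $\be$ of $\sD_g$ lies in $\sD_{\cO}$, then it is a basis of $\sD_{\cO}$, and $S_g\be \cap \sD_{\cO} = S_{\cO}\be$. This holds because $S_{\cO} = S_g \cap \cO[p^{-1}][\![u]\!]$. Here and below, bases are row vectors, and $S_g \be$ denotes the span of the entries of $\be$.

Let $\pr\colon \OBst \to \Bcr$ be given by $X_j \mapsto 0$ and $\mathfrak{u} \mapsto 0$. It induces a $\varphi$-equivariant isomorphism $\Bcr \otimes_S \sD \cong V^{\vee} \otimes \Bcr$. We use it to regard $\sD \subset \sD_g$ as subsets of $V^{\vee} \otimes \Bcr$, on which $G_L$ acts diagonally. Write $\gamma_i(x) = x^i/i!$. The next formula is a one-variable case of the one used in \cite[Sec.~4.1]{Moon}.

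\begin{lem} \label{lem:taylor}
Let $j \in J_0$, and let $\sigma \in G_L$ satisfy $c_j(\sigma) = a$ and $c_{j'}(\sigma) = 0$ for $j' \neq j$. Then for $x \in \sD$,
\[
\sigma(x) = \sum_{i \geq 0} \gamma_i(at) N_j^i(x) \in \Bcr^+ \otimes_S \sD.
\]
In particular, $G_{\infty}$ fixes $\sD$.
\end{lem}

\begin{proof}
Fix a lattice $T \subset V$. For large $m$, the set of $d \in D$ with $d(T) \subset t^{-m}\OAcr[\mathfrak{u}]$ spans $D$ and is $p$-adically separated. So it is an $\cO_{L_0}$-lattice, and it is stable under $N_j$. Thus the sequence $N_j^i(x)$ is bounded, and the series converges by Lemma \ref{lem:rings}(3).

The maps $\sigma \circ \pr \circ \sigma^{-1}$ and $\sum_i \gamma_i(at)\, \pr \circ N_j^i$ are $\Bcr$-algebra homomorphisms $\OBst \to \Bcr$, continuous on $\OAcr$. Both send $\tau_{j'}$ to $\sigma[\underline{\tau_{j'}}]$ for $j' \in J$, and $\mathfrak{u}$ to $-c_0(\sigma)t$. So they are equal. This gives the formula on $D$ and on $\cO_{L_0}$. It is clear for $u$, so it holds on $S$ by continuity and on $\sD$ by the Leibniz rule.
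\end{proof}

\section{Kisin modules} \label{sec:kisin}

\subsection{Kisin modules and Breuil modules}

A \textit{Kisin module of height} $r$ is a finite free $\fS_g$-module $\fM$ with a semi-linear endomorphism $\varphi$ such that $\fS_g\varphi(\fM) \supset E^r\fM$. Put $T(\fM) = \Hom_{\fS_g, \varphi}(\fM, \Ainf)$. We need the following results over the field $K_g$.

\begin{thm}[Kisin, Liu] \label{thm:kisin}
\begin{enumerate}
\item The contravariant functor $T(\cdot)$ from Kisin modules of height $r$ to finite free $\Z_p$-representations of $I_{\infty}$ is fully faithful and preserves ranks. Evaluation embeds $\fM$ in $T(\fM)^{\vee} \otimes \Ainf$, and $\mu^r T(\fM)^{\vee} \subset \Ainf\varphi(\fM)$.
\item Every $I_{\infty}$-stable lattice $T \subset V$ comes from a Kisin module $\fM(T) \subset T^{\vee} \otimes \Ainf$ of height $r$.
\item Inside $V^{\vee} \otimes \Bcr$, we have $\sD_g = S_g[p^{-1}]\varphi(\fM(T))$ and
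\[
\Fil^r \sD_g = S_g[p^{-1}]E^r\fM(T) + \Fil^r S_g \cdot \sD_g.
\]
\end{enumerate}
\end{thm}

For (1) and (2), see \cite[2.1.4, 2.1.12, 2.1.15]{Kis06}, \cite[Thm.~3.2.2]{Liu07} and \cite[Sec.~3]{Liu10}. Part (3) is contained in Kisin's construction \cite[Sec.~1.2, proof of Prop.~2.1.5]{Kis06}; see \cite[Sec.~3.2]{Liu08} and \cite[Thm.~5.4.2]{Liu07} for this formulation.

Given an $I_\infty$-stable lattice $T$, we write $\bfm$ for a basis of $\fM(T)$, and we put
\[
\varphi(\bfm) = \bfm A, \qquad \sM_g(T) = S_g\varphi(\bfm) \subset \sD_g.
\]
By (1), $\fM(T)[p^{-1}]$ does not depend on $T$. Also $\varphi^{-1}(\mu)^r T^{\vee} \subset \Ainf\bfm$. So $\bfm$ is a basis of $V^{\vee} \otimes \BdR^+$, and it reduces to a basis of $\overline{T}{}^{\vee} \otimes C^{\flat}$, where $\overline{T} = T/pT$. By Lemma \ref{lem:rings}(4),
\begin{equation} \label{eq:intersection}
\Ainf\varphi(\bfm) = (T^{\vee} \otimes \Ainf) \cap (\Bcr^+ \otimes_S \sD).
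\end{equation}

\begin{lem} \label{lem:rational}
We have $\Hom_{S, \Fil^r, \varphi}(\sD, \Bcr^+) = V$. The $S$-linear maps $\sD(V_2) \to \sD(V_1)$ compatible with $\varphi$, $\Fil^r$ and all $N_j$ are exactly the transposes $f^{\vee}$ of the $G_L$-equivariant maps $f\colon V_1 \to V_2$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:kisin}(3) and (\ref{eq:fil-base-change}), $\Fil^r\sD$ generates the $\BdR^+$-module $V^{\vee} \otimes t^r\BdR^+$. In either assertion, extend a map compatible with $\varphi$ and $\Fil^r$ to $\Bcr$. Its matrix in $\Q_p$-bases then has entries in $\Bcr^{\varphi = 1} \cap \BdR^+ = \Q_p$. If the map commutes with all $N_j$, then it commutes with $G_L$ by Lemmas \ref{lem:taylor} and \ref{lem:generate}. The converse statements are clear.
\end{proof}

\begin{lem} \label{lem:artin-schreier}
Suppose $k$ is separably closed. Let $\phi$ be a $\varphi$-semi-linear endomorphism of a finite free module $M$ over $\cO_{L_0}$ or $\fS_g$. Then $1-\phi$ is surjective, so $M^{\phi = 1}$ maps onto $(M/pM)^{\phi = 1}$. In the first case, $M^{\phi=1} = (W(\overline{k}) \otimes M)^{\phi = 1}$.
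\end{lem}

\begin{proof}
In the first case, $1-\phi$ modulo $p$ is an \'etale endomorphism of a vector group over $k$. So it is surjective, and its fibers over $k$-points consist of $k$-points. The claims follow by $p$-adic approximation. The second case reduces to the first for $W(\overline{k})$, since $1-\phi$ is bijective on $uM$.
\end{proof}

\begin{lem} \label{lem:invariants}
We have $(V^{\vee})^{I_{\infty}} = (V^{\vee})^{I_L}$, and $V^{\mm}$ is the largest subspace of $V$ on which $I_{\infty}$ acts by $\chi^r$.
\end{lem}

\begin{proof}
The second claim is the first one for $V^{\vee}(r)$. We may assume $L = \breve{L}$. Let $\lambda \in (V^{\vee})^{I_{\infty}}$. By full faithfulness, $\lambda \in \fM(T)[p^{-1}]$, so $\lambda = \varphi(\lambda) \in \sD_g$. Expanding in powers of $u$ gives $\lambda \in (W(\overline{k}) \otimes D)^{\varphi = 1}$. The image of $\sM_g(T)$ under $u \mapsto 0$ meets $D$ in a $\varphi$-stable lattice. Hence $\lambda \in D$ by Lemma \ref{lem:artin-schreier}, and $N_j(\lambda) = p^m\varphi^m(N_j(\lambda))$ tends to $0$ as $m \to \infty$. So $N_j(\lambda) = 0$ for all $j$, and we conclude by Lemmas \ref{lem:taylor} and \ref{lem:generate}.
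\end{proof}

\subsection{Small lattices}

Put $b = r/(p-1)$. Let $T$ be an $I_{\infty}$-stable lattice. The map $x \mapsto x(\bfm)$ identifies $\overline{T}$ with the set of rows $\xi$ over $C^{\flat}$ such that $\varphi(\xi) = \xi\overline{A}$. Writing $\lambda = \bfm\ell$ identifies $\overline{T}{}^{\vee}$ with the set of columns $\ell$ such that $\ell = \overline{A}\varphi(\ell)$. The pairing is $\xi\ell \in \F_p$. We put $v(x) = v(\xi)$ and $v(\lambda) = v(\ell)$, which do not depend on $\bfm$. In height $1$, this valuation describes the lower ramification filtration of a finite flat group scheme; cf.~\cite{Hat12}.

\begin{defn} \label{defn:small}
An $I_{\infty}$-stable lattice $T \subset V$ is \textit{small} if $v(A) \geq r-p+1$. In this case we put $T^{\mm} = T \cap V^{\mm}$, $T^{\circ} = T \cap V^{\circ}$, and
\[
T^- = \{x \in T ~|~ v(\overline{x}) > b-1\}, \qquad T^+ = T + p^{-1}T^{\mm}.
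\]
\end{defn}

We always have $v(\overline{A}{}^{-1}) \geq -r$. Smallness enters through the following estimate for matrices over $C^{\flat}$. If $v(A_1) \geq r-p+1$ and $v(A_2^{-1}) \geq -r$, then
\begin{equation} \label{eq:estimate}
YA_2 = A_1\varphi(Y), ~~ Y \neq 0 \quad \Longrightarrow \quad v(Y) \leq 1.
\end{equation}
Indeed, the equation gives $v(Y) \geq pv(Y) - (p-1)$.

\begin{lem} \label{lem:valuation}
Let $T$ be small.
\begin{enumerate}
\item For non-zero $x \in \overline{T}$ and $\lambda \in \overline{T}{}^{\vee}$, we have $v(A)/(p-1) \leq v(x) \leq b$ and $v(\lambda) \leq 1-b$.
\item The annihilator of $\{x ~|~ v(x) > b-1\}$ is $\{\lambda ~|~ v(\lambda) \geq 1-b\}$. The annihilator of $\{x ~|~ v(x) \geq b\}$ is $\{\lambda ~|~ v(\lambda) > -b\}$.
\item The image of $T^{\mm}$ in $\overline{T}$ is $\{x ~|~ v(x) \geq b\}$.
\item If $v(A) > r-p+1$, for instance if $r \leq p-2$, then $T^- = T$. If $r = p-1$, then $T^- = T^{\circ} + pT$.
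\end{enumerate}
\end{lem}

\begin{proof}
(1) Take valuations in $\varphi(\xi) = \xi\overline{A}$, $\xi = \varphi(\xi)\overline{A}{}^{-1}$ and $\ell = \overline{A}\varphi(\ell)$.

(2) Let $P \in M_n(\cO^{\flat}) \cap \GL_n(C^{\flat})$. The solutions of $\varphi(\xi) = \xi P$ and those of $\ell = P\varphi(\ell)$ form dual $\F_p$-spaces of dimension $n$, and every $\xi$ is integral. We claim that $\{\xi ~|~ v(\xi) > 0\}$ and $\{\ell ~|~ v(\ell) \geq 0\}$ are annihilators of each other. They are orthogonal, since $\xi\ell \in \F_p$. Over the residue field $\overline{k}$, the two equations have solution spaces of the same dimension $s$, by the Fitting decomposition of $\ell \mapsto P\varphi(\ell)$. So the first subspace has codimension at most $s$. The second has dimension $s$ by Hensel's lemma, as the equation for $\ell$ is \'etale. This proves the claim.

Now rescale $\xi$ by $\varpi^{-1}$ and $\ell$ by $\varpi$, where $\varpi \in C^{\flat}$. For the first assertion, take $v(\varpi) = b-1$ and $P = \varpi^{1-p}\overline{A}$. For the second, take $v(\varpi) = b$, let $P$ be the transpose of $\varpi^{p-1}\overline{A}{}^{-1}$, and exchange rows and columns.

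(3) The Kisin module of $\Z_p(r)$ has a basis $m_0$ with $\varphi(m_0) = \beta E^r m_0$ for a unit $\beta$. Let $\xi_0 \in \Ainf$ be the value at $m_0$ of a generator of $\Z_p(r)$, so that $v(\xi_0) = b$. By Lemma \ref{lem:invariants} and full faithfulness, the rows $x(\bfm)$ with $x \in T^{\mm}$ are exactly the rows $\xi_0 Y$, where $Y$ is a row over $\fS_g$ with $Y = \beta\varphi(Y)E^rA^{-1}$. The $x \in \overline{T}$ with $v(x) \geq b$ correspond in the same way to the solutions of this equation over $\cO^{\flat}$. These solutions lie in $\overline{k}[\![u]\!]$ by Hensel's lemma, and they lift to $\fS_g$ by Lemma \ref{lem:artin-schreier}.

(4) The first claim follows from (1). Let $r = p-1$, so that $b = 1$. By (2), the annihilator of $T^-/pT$ consists of the integral solutions of $\ell = \overline{A}\varphi(\ell)$. As in (3), these are the reductions of the elements of $\fM(T)^{\varphi=1} = (T^{\vee})^{I_{\infty}} = (T^{\vee})^{I_L} = (T/T^{\circ})^{\vee}$.
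\end{proof}

\begin{lem} \label{lem:recover}
Let $T$ be small. Then
\[
(T^-)^{\vee} = \{\lambda \in V^{\vee} ~|~ \mu^r\lambda \in \Acr\sM_g(T)\}.
\]
The set $\{x \in V ~|~ x(\sM_g(T)) \subset \Acr\}$ equals $T$ if $r \leq p-2$, and equals $T^+$ if $r = p-1$.
\end{lem}

\begin{proof}
Let $\lambda \in T^{\vee} \smallsetminus pT^{\vee}$. The coordinates of $\mu^r\lambda$ in the basis $\varphi(\bfm)$ lie in $\Ainf$. Since $\lambda = \varphi(\lambda)$, their valuation is $p(b + v(\overline{\lambda}))$. By Lemma \ref{lem:valuation}, this is at most $p$, with equality exactly when $\lambda(T^-) \subset p\Z_p$. By Lemma \ref{lem:rings}(2), the coordinate vector is never divisible by $p^2$ in $\Acr$, and it is divisible by $p$ exactly when $\lambda/p \in (T^-)^{\vee}$. This proves the first claim, as $pT \subset T^-$.

Similarly, for $x \in T \smallsetminus pT$, the row $x(\varphi(\bfm))$ has valuation $pv(\overline{x}) \leq pb$. This is less than $p$ if $r \leq p-2$. If $r = p-1$, it is at most $p$, with equality exactly when $x/p \in T^+$.
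\end{proof}

\begin{prop} \label{prop:morphisms}
Let $T_1 \subset V_1$ and $T_2 \subset V_2$ be small lattices, and let $f\colon V_1 \to V_2$ be $I_{\infty}$-equivariant. Then $f^{\vee}(\sM_g(T_2)) \subset \sM_g(T_1)$ if and only if $f(T_1^+) \subset T_2^+$ and $f(T_1^-) \subset T_2^-$. If $e = 1$, then the condition $f(T_1^+) \subset T_2^+$ suffices.
\end{prop}

\begin{proof}
By Theorem \ref{thm:kisin}(1), we have $pf^{\vee}(\bfm_2) = \bfm_1 Y$ for a matrix $Y$ over $\fS_g[p^{-1}]$ with $YA_2 = A_1\varphi(Y)$. It has entries in $\fS_g$ if and only if $pf(T_1) \subset T_2$. In that case, the reduction $h\colon \overline{T}_1 \to \overline{T}_2$ of $pf$ is right multiplication by $\overline{Y}$ on rows.

By Lemma \ref{lem:rings}(1), the inclusion $f^{\vee}(\sM_g(T_2)) \subset \sM_g(T_1)$ means that $\varphi(Y)$ has entries in $p\Acr$. We claim that this is equivalent to
\begin{equation} \label{eq:Y}
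Y \text{ has entries in } \fS_g, \text{ and } v(Y) \geq 1.
\end{equation}
By Lemma \ref{lem:rings}(2), we only need to show that $Y$ is integral when $\varphi(Y)$ has entries in $p\Acr$. If it is not, let $m \geq 1$ be minimal such that $p^mY$ is integral. Then $\varphi(p^mY)$ has entries in $p^2\Acr$, so $v(p^mY) \geq 2$. This contradicts (\ref{eq:estimate}).

Assume (\ref{eq:Y}). Then $f(T_1^-) \subset T_2^-$ by Lemma \ref{lem:recover}. For $x \in \overline{T}_1$, we have $v(h(x)) \geq v(x) + 1 \geq b$. So $f(T_1) \subset T_2^+$ by Lemma \ref{lem:valuation}(3). By the same lemma $T_1^{\mm} \subset T_1^-$, so $f(T_1^{\mm}) \subset T_2 \cap V_2^{\mm}$ by Lemma \ref{lem:invariants}. Hence $f(T_1^+) \subset T_2^+$.

Conversely, assume $f(T_1^+) \subset T_2^+$. Then $Y$ is integral. Write $h = \sum_i \lambda_i \otimes x_i$, where the $x_i$ form a basis of the image of $h$ and the $\lambda_i \in \overline{T}{}_1^{\vee}$ vanish on $\ker h$. Then $v(x_i) \geq b$. If $\ell_i$ and $\xi_i$ are the corresponding columns and rows, then $\overline{Y} = \sum_i \ell_i\xi_i$, so
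\[
v(Y) \geq b + \min_i v(\lambda_i).
\]
If $f(T_1^-) \subset T_2^-$, then $h$ kills $T_1^-/pT_1$, and Lemma \ref{lem:valuation}(2) gives $v(Y) \geq 1$. In any case $f(T_1^{\mm}) \subset T_2^{\mm}$, because $T_i^+ \cap V_i^{\mm} = p^{-1}T_i^{\mm}$. So $h$ kills the image of $T_1^{\mm}$, and Lemma \ref{lem:valuation}(2) gives $v(Y) > 0$. If $e = 1$, this forces $v(Y) \geq v(u) = 1$.
\end{proof}

\section{Strongly divisible lattices and semistable representations} \label{sec:sd}

\subsection{Strongly divisible lattices} \label{sec:sd-def}

\begin{defn}
A \textit{quasi-strongly divisible lattice of weight} $r$ in $\sD$ is the $S$-span $\sM$ of a basis of $\sD$ such that $\Fil^r\sM = \sM \cap \Fil^r\sD$ satisfies $\varphi(\Fil^r\sM) \subset p^r\sM$. It is \textit{strongly divisible} if moreover $N_j(\sM) \subset \sM$ for all $j \in J_0$. Let $\Mod_S^r$ be the category of strongly divisible lattices of weight $r$ in the modules $\sD(V)$, with $S$-linear maps compatible with $\varphi$, $\Fil^r$ and all $N_j$.
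\end{defn}

Such an $\sM$ is $\varphi$-stable, since $E^r\sM \subset \Fil^r\sM$. For the fields and weights of \cite{Moon}, this is the category defined there, because weakly admissible modules are admissible \cite[Thm.~2.4.9]{Gao20}. By Lemma \ref{lem:rational}, $\Tcr(\sM) = \{x \in V ~|~ x(\sM) \subset \Acr\}$.

Put $\Phi = \varphi(E)^{-r}\varphi\colon \sD \to \sD$. The divisibility condition reads $\Phi(\Fil^r\sM) \subset \sM$. The notion of quasi-strongly divisible lattice makes sense over each $S_{\cO}$, and the next two results hold there with the same proofs.

\begin{lem} \label{lem:adapted}
Let $\be$ be a basis of $\sD$. There is a matrix $B \in M_n(\fS)$, called adapted to $\be$, such that $\be B$ is an $\fS$-basis of $\fS\be \cap \Fil^r\sD$. It has the following properties.
\begin{enumerate}
\item $E^rB^{-1} \in M_n(\fS)$, and $\det B \in E^{d}\fS^{\times}$ for an integer $d$ independent of $\be$. The matrix $B$ remains adapted over each $\fS_{\cO}$.
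\item If $\Phi(\be B) = \be U$, then $\det U(0) \in \cO_{L_0}^{\times}$.
\end{enumerate}
\end{lem}

\begin{proof}
The image $Q$ of $\fS\be$ in $\sD/\Fil^r\sD$ is $p$-torsion free and killed by $E^r$, and $Q[p^{-1}] = \sD/\Fil^r\sD$. So $Q$ has projective dimension at most $1$ over the two-dimensional regular local ring $\fS$. This gives $B$, and (1) follows with the help of (\ref{eq:fil-base-change}).

Write $\varphi(\be) = \be P$. The number $v_p(\det P(0))$ is an invariant of the $\varphi$-module $D$. So $v_p(\det U(0)) = v_p(\det P(0)) + d - nr$ is the same for all bases of $\sD_g$. By Theorem \ref{thm:kisin}(3), the matrix $E^rA^{-1}$ is adapted to the basis $\varphi(\bfm)$, and in this case $U = 1$.
\end{proof}

Put $w = u^e$, $y = w/p$ and $z = \varphi(y) = w^p/p$. Consider the ring
\[
S' = \Big\{\sum_{i \geq 0} a_i \frac{u^i}{p^{\lfloor i/e \rfloor}} ~\Big|~ a_i \in \cO_{L_0},~ a_i \to 0\Big\}.
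\]
It is $p$-adically complete and contains $S$ and $y$. Taylor expansion at $u = \pi$ extends the map $S \to L_0[u]/(E^r)$ to $S'$. Since $z^p \in pS$, there is a map $\fS[\![Z]\!] \to S$ with $Z \mapsto z$. It commutes with $\varphi$ if we set $\varphi(Z) = p^{p-1}Z^p$. Its image $R$ is the ring denoted by $\Sigma$ in \cite{Bre99, Gao17}. We have $\varphi(S') \subset R$.

The determinant argument in the next proof goes back to \cite{Bre99}.

\begin{prop} \label{prop:criterion}
Let $\be$ be a basis of $\sD$, with adapted matrix $B$. Then $\sM = S\be$ is quasi-strongly divisible if and only if
\begin{enumerate}
\item[(a)] $\Phi(\be B)$ is a basis of $\sM$, and
\item[(b)] $w^{p-1} = p\Theta + B\Psi$ for some $\Theta, \Psi \in M_n(\fS)$.
\end{enumerate}
In this case $\sM/\Fil^r\sM \cong \fS^n/B\fS^n$, and every element of $\Fil^r\sM$ has the form $\be B\xi$ with $\xi \in (S')^n$.
\end{prop}

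\begin{proof}
Suppose $\sM$ is quasi-strongly divisible. The matrix $U$ of Lemma \ref{lem:adapted} lies in $M_n(S)$, so it lies in $\GL_n(S)$. This is (a). To prove (b), change $\be$ and $\be B$ by elements of $\GL_n(\fS)$ so that $\overline{B}$ is diagonal, with entries $u^{a_i}$. We must show that $a_i \leq e(p-1)$. Suppose not, and let $\alpha$ be the $i$-th entry of $\be B$. Then $u^{e-1}\alpha \in (p, u^{ep})\fS\be \subset p\sM$, so $u^{e-1}\alpha/p \in \Fil^r\sM$. Hence $u^{p(e-1)}\Phi(\alpha) \in p\sM$. This contradicts (a), because $u^{p(e-1)} \notin pS$.

Now assume (a) and (b). Let $m \geq 1$ and $s = v_p(m!)$, so that $m \geq s(p-1)+1$. Factoring $w^{s(p-1)} - (p\Theta)^s$ and using $w^{p-1} - p\Theta = B\Psi$, we get
\[
\frac{w^m}{p^s} = w^{m-s(p-1)}\Theta^s + B\Psi\sum_{l=0}^{s-1} \frac{w^{m-(l+1)(p-1)}}{p^{s-l}}\Theta^l.
\]
Here $m - (l+1)(p-1) \geq (s-l-1)(p-1) + 1 \geq s-l$. So the scalar matrix $\gamma_m(w)$ lies in $M_n(\fS) + BM_n(S')$. By $p$-adic completeness,
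\[
S^n \subset \fS^n + B(S')^n.
\]
For $\xi \in S^n$, we have $\be\xi \in \Fil^r\sD$ if and only if the image of $\xi$ in $(L_0[u]/(E^r))^n$ lies in the image of $B$. Write $\xi = \xi_0 + B\xi_1$ with $\xi_0 \in \fS^n$ and $\xi_1 \in (S')^n$. Then $\be\xi \equiv \be\xi_0$ modulo $\Fil^r\sM$, which gives the description of $\sM/\Fil^r\sM$. If $\be\xi \in \Fil^r\sM$, then $\xi_0 \in B\fS^n$, so $\xi = B\xi_2$ with $\xi_2 \in (S')^n$. Therefore $\Phi(\be\xi) = \Phi(\be B)\varphi(\xi_2) \in \sM$.
\end{proof}

\begin{cor} \label{cor:criterion}
For a basis $\be$ of $\sD$, the module $S\be$ is quasi-strongly divisible if and only if $S_{\cO}\be$ is. For an $I_{\infty}$-stable lattice $T$, the module $\sM_g(T)$ is quasi-strongly divisible if and only if $T$ is small.
\end{cor}

\begin{proof}
Conditions (a) and (b) do not depend on $\cO$. For $\be = \varphi(\bfm)$ and $B = E^rA^{-1}$, condition (a) holds, and (b) says that $v(A) \geq r-p+1$.
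\end{proof}

\subsection{Descent to Kisin modules}

In this subsection, $k$ is separably closed. Thus $G_L = I_L$ and $G_{\infty} = I_{\infty}$.

\begin{prop} \label{prop:kisin-basis}
Every quasi-strongly divisible lattice $\sM$ has a basis $\be'$, with adapted matrix $B'$, such that $\Phi(\be'B') = \be'$.
\end{prop}

\begin{proof}
Start from any basis $\be_0$ with adapted matrix $B_0$. Put $\be = \Phi(\be_0B_0)$, and let $B$ be adapted to $\be$. By Proposition \ref{prop:criterion}, $\be B = \be_0B_0\xi$ for some $\xi \in M_n(S')$. So $\Phi(\be B) = \be U$ with $U = \varphi(\xi) \in M_n(R)$. Lift $U$ to $\fS[\![Z]\!]$, keeping the same name. The lift is invertible by Lemma \ref{lem:adapted}(2). Let $\Theta$ and $\Psi$ be as in Proposition \ref{prop:criterion}(b), so that
\begin{equation} \label{eq:z}
z - w\Theta = yB\Psi.
\end{equation}

We divide by $Z - w\Theta$. For $H = \sum_i Z^iH^{(i)}$ with $H^{(i)} \in M_n(\fS)$, we have $H = H_0 + (Z - w\Theta)H_1$, where
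\[
H_0 = \sum_{i \geq 0} (w\Theta)^iH^{(i)} \in M_n(\fS), \qquad H_1 = \sum_{i > l \geq 0} Z^{i-1-l}(w\Theta)^lH^{(i)}.
\]
Let $\mathfrak{a} = (u, Z) \subset \fS[\![Z]\!]$. Modulo $\mathfrak{a}$, we have $H_0 \equiv H^{(0)}$ and $H_1 \equiv H^{(1)}$. If $H \equiv 0$ modulo $\mathfrak{a}^{m+1}$, then $H_0 \equiv 0$ modulo $\mathfrak{a}^{m+1}$ and $H_1 \equiv 0$ modulo $\mathfrak{a}^{m}$.

For $X \in M_n(\fS[\![Z]\!])$, put
\[
H = U(1 + Z\varphi(X)), \qquad \mathcal{F}(X) = \Psi H_1H_0^{-1}B.
\]
If $X \equiv X'$ modulo $\mathfrak{a}^m$ with $m \geq 1$, then the two matrices $H$ agree modulo $\mathfrak{a}^{pm+1}$. So $\mathcal{F}(X) \equiv \mathcal{F}(X')$ modulo $\mathfrak{a}^{pm}$. Modulo $\mathfrak{a}$, the equation $X = \mathcal{F}(X)$ becomes
\[
X = \Psi\big(U^{(1)} + U^{(0)}\varphi(X)\big)(U^{(0)})^{-1}B \quad \text{in } M_n(\cO_{L_0}),
\]
which has a solution by Lemma \ref{lem:artin-schreier}. Iterating $\mathcal{F}$ on this solution gives an $\mathfrak{a}$-adically convergent sequence. Its limit $X$ satisfies $X = \mathcal{F}(X)$.

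Take $H$ for this $X$, and map all matrices to $S$. Put $\be' = \be H$ and $B' = H_0^{-1}B \in M_n(\fS)$. Then $\be'$ is a basis of $\sM$, and (\ref{eq:z}) gives
\[
\be'B' = \be\big(B + yB\Psi H_1H_0^{-1}B\big) = \be B(1 + yX).
\]
So the entries of $\be'B'$ lie in $\Fil^r\sD$. Since $\det B'/\det B$ is a unit, $B'$ is adapted to $\be'$ by Lemma \ref{lem:adapted}(1). Finally, $\Phi(\be'B') = \be U(1 + z\varphi(X)) = \be'$.
\end{proof}

\begin{prop} \label{prop:quasi}
\begin{enumerate}
\item For every quasi-strongly divisible lattice $\sM \subset \sD$, there is a small lattice $T$ with $S_g\sM = \sM_g(T)$.
\item If $T$ is small, then $\fM(T)$ has a basis $\bfm$ such that $\varphi(\bfm)$ lies in $\sD$. Hence $\sD \cap \sM_g(T) = S\varphi(\bfm)$ is quasi-strongly divisible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $\be'$ and $B'$ as in Proposition \ref{prop:kisin-basis}, and put $A' = E^r(B')^{-1} \in M_n(\fS)$. Then $\varphi(\be') = \be'\varphi(A')$. Let $\fM'$ be the Kisin module with basis $\bfm'$ and $\varphi(\bfm') = \bfm'A'$. For $f \in T(\fM')$, consider the $S$-linear map $\sD \to \Bcr^+$ with $\be' \mapsto f(\varphi(\bfm'))$. It commutes with $\varphi$. It sends $\be'B'$ to $E^rf(\bfm')$, so it preserves $\Fil^r$. By Lemma \ref{lem:rational}, it is an element of $V$. This gives an $I_{\infty}$-equivariant injection $T(\fM') \to V$, whose image is a lattice $T'$. By Theorem \ref{thm:kisin}(1) we have $\fM' = \fM(T')$, and $\varphi(\bfm') = \be'$ by construction. So $S_g\sM = \sM_g(T')$, and $T'$ is small by Corollary \ref{cor:criterion}.

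(2) We first show that $\sM_g(T)$ has some basis in $\sD$. Let $\cO_m = \varphi^{-m}(\cO_{L_0}) \subset W(\overline{k})$. Since $\overline{k}$ is the perfection of $k$, the union of the rings $S_{\cO_m}$ is $p$-adically dense in $S_g$. So $\sM_g(T)$ has a basis $\be$ in $\sD_{\cO_m}$ for some $m$, and we can choose an adapted matrix $B$ over $\fS_{\cO_m}$. By Corollary \ref{cor:criterion} and Proposition \ref{prop:criterion}, $\Phi(\be B)$ is again a basis of $\sM_g(T)$. It lies in $\sD_{\cO_{m-1}}$ if $m \geq 1$. Repeating this, we reach $m = 0$.

Thus $\sD$ contains a quasi-strongly divisible lattice. The proof of (1) gives a lattice $T'$ and a basis $\bfm'$ of $\fM(T')$ such that $A' \in M_n(\fS)$ and $\varphi(\bfm')$ lies in $\sD$. We pass from $T'$ to $T$ as in \cite[Lem.~2.1.15]{Kis06}. Let $\cO_{\mathcal{E}}$ and $\cO_{\mathcal{E},g}$ be the $p$-adic completions of $\fS[u^{-1}]$ and $\fS_g[u^{-1}]$. Their residue fields have the same completed perfection, and hence the same absolute Galois group. So base change is an equivalence between their categories of \'etale $\varphi$-modules \cite[A.1.2]{Fon90}. Therefore $\cO_{\mathcal{E},g} \otimes \fM(T)$ descends to an $\cO_{\mathcal{E}}$-lattice $\mathcal{M}$ in $\cO_{\mathcal{E}}[p^{-1}]\bfm'$.

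Put $\mathfrak{N} = \mathcal{M} \cap \fS[p^{-1}]\bfm'$. This is the module of sections of a vector bundle on the punctured spectrum of $\fS$. So it is free, with $\mathfrak{N}[p^{-1}] = \fS[p^{-1}]\bfm'$ and $\cO_{\mathcal{E}} \otimes \mathfrak{N} = \mathcal{M}$. The free modules $\fS_g \otimes \mathfrak{N}$ and $\fM(T)$ agree over $\fS_g[p^{-1}]$ and over $\cO_{\mathcal{E},g}$, so they are equal. Any basis $\bfm$ of $\mathfrak{N}$ has the required property. The last claim follows from Corollary \ref{cor:criterion}.
\end{proof}

\subsection{Galois action and the classification}

The first half of the next proof adapts Liu's method of recovering the monodromy as a logarithm of the Galois action \cite{Liu08, Liu12}. We use finite differences in place of powers of one element of $G_L$. So we do not need the Kummer tower to be linearly disjoint from the cyclotomic tower.

\begin{prop} \label{prop:connection}
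Suppose $k$ is separably closed. Let $T$ be small, and let $\sM = \sD \cap \sM_g(T)$. Then $T$ is $G_L$-stable if and only if $N_j(\sM) \subset \sM$ for all $j \in J_0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:quasi}(2), we may take $\be = \varphi(\bfm)$ as a basis of $\sM$.

Suppose $T$ is $G_L$-stable. Fix $j$ and an entry $x$ of $\be$. For each integer $a \geq 0$, Lemma \ref{lem:generate} gives $\sigma_a \in G_L$ with $c_j(\sigma_a) = a$ and $c_{j'}(\sigma_a) = 0$ for $j' \neq j$. By Lemma \ref{lem:taylor} and (\ref{eq:intersection}), $\sigma_a(x) \in \Ainf\be$. For $m \geq 1$, write $(\exp(X)-1)^m = \sum_{i \geq m} q_{m,i}X^i$ in $\Q[\![X]\!]$, and put
\[
x_m = \sum_{a=0}^m (-1)^{m-a}\binom{m}{a}\sigma_a(x) = \sum_{i \geq m} q_{m,i}t^iN_j^i(x).
\]
The element $q_{m,i}t^{i-m}$ is the sum of the products $\prod_{l=1}^m t^{i_l-1}/i_l!$ with $i_l \geq 1$ and $\sum_l i_l = i$. By Lemma \ref{lem:rings}(3), it lies in $\Acr$ and tends to $0$ as $i \to \infty$. Hence
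\[
x_m \in \Ainf\be \cap t^m\Bcr^+\be = \mu^m\Ainf\be
\]
by Lemma \ref{lem:rings}(4). It follows that $x' = \sum_{m \geq 1} (-1)^{m-1}x_m/(m\mu)$ converges in $\Acr\be$. The formal identity $\log(\exp(X)) = X$ shows that $\mu x' \equiv tN_j(x)$ modulo $t^s\BdR^+\be$ for every $s$. So $\mu x' = tN_j(x)$, and $N_j(x) \in \Acr\be \cap \sD = \sM$.

Conversely, suppose $\sM$ is stable under all $N_j$. Let $\sigma \in \Sigma$, and write $\sigma(\be) = \be X$. By Lemmas \ref{lem:taylor} and \ref{lem:rings}(3), $X \in 1 + \mu M_n(\Acr)$. By (\ref{eq:intersection}), $X$ has entries in $\Ainf[p^{-1}]$, so we can write $X = \varphi(Y)$. Since $\sigma$ commutes with $\varphi$ and $\varphi(\be) = \be\varphi(A)$, we have $Y\sigma(A) = A\varphi(Y)$.

Suppose $X \notin M_n(\Ainf)$, and let $m \geq 1$ be minimal such that $p^mX \in M_n(\Ainf)$. Then $v(p^mX) = pv(p^mY) \leq p$ by (\ref{eq:estimate}). On the other hand, Lemma \ref{lem:rings}(4) gives $p^m(X-1) = \mu X'$, where $X'$ has entries in $\Ainf \cap p\Acr$. So $v(p^mX) \geq v(\mu) + p > p$, a contradiction.

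Thus $\sigma$ maps $\Ainf\be$ into itself. So it preserves $\Ainf[\mu^{-1}]\be = T^{\vee} \otimes \Ainf[\mu^{-1}]$, whose intersection with $V^{\vee}$ is $T^{\vee}$. By Lemma \ref{lem:generate}, $T$ is $G_L$-stable.
\end{proof}

We now return to an arbitrary residue field.

\begin{thm} \label{thm:main}
Let $r \geq 0$.
\begin{enumerate}
\item For each strongly divisible lattice $\sM \subset \sD(V)$, there is a small $I_L$-stable lattice $T \subset V$ with $S_g\sM = \sM_g(T)$. The pair $(T^-, T^+)$ depends only on $\sM$, and $\sM \mapsto (T^-, T^+)$ is an anti-equivalence from $\Mod_S^r$ to $\mathrm{Pair}_L^r$.
\item Let $T \subset V$ be a $G_L$-stable lattice. Then $\sM_g(T)$ is generated by a strongly divisible lattice $\sM(T) \subset \sD(V)$ if and only if $T$ is small.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\breve{S}$ and $\breve{\sD}$ for the objects attached to $\breve{L}$. By Propositions \ref{prop:quasi} and \ref{prop:connection}, the strongly divisible lattices in $\breve{\sD}$ are exactly the modules $\breve{\sM}(T) = \breve{\sD} \cap \sM_g(T)$, with $T$ small and $I_L$-stable. By Proposition \ref{prop:morphisms}, $\breve{\sM}(T)$ and $(T^-, T^+)$ determine each other. The lattice $T^+$ is $I_L$-stable by definition. So is $T^-$, by Lemmas \ref{lem:recover}, \ref{lem:taylor} and \ref{lem:generate}.

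The group $G_{\infty}$ acts on $\breve{\sD} = \breve{S} \otimes_S \sD$ through its quotient $\mathrm{Gal}(k^{\mathrm{sep}}/k)$. We claim that $\sM \mapsto \breve{S}\sM$ is a bijection from the strongly divisible lattices in $\sD$ to the $G_{\infty}$-stable ones in $\breve{\sD}$. By Corollary \ref{cor:criterion} and the Leibniz rule, it suffices to show that a $G_{\infty}$-stable one, say $\breve{\sM}$, has a basis in $\sD$. By $p$-adic approximation, $\breve{\sM}$ has a basis in $\sD_{\cO}$ for some finite unramified Galois extension $\cO$ of $\cO_{L_0}$. The free $S_{\cO}$-module $\breve{\sM} \cap \sD_{\cO}$ is Galois stable. So it descends to a projective $S$-module, which is free because $S$ is local. This proves the claim.

An element $\sigma \in G_{\infty}$ preserves $\fS_g$ and fixes $E$, so $\sigma\fM(T) = \fM(\sigma T)$. Thus $\sigma T$ is small if $T$ is, and then
\[
\sigma\breve{\sM}(T) = \breve{\sM}(\sigma T), \qquad (\sigma T)^{\pm} = \sigma(T^{\pm}).
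\]
Since $G_L = G_{\infty}I_L$, we see that $\breve{\sM}(T)$ is $G_{\infty}$-stable if and only if $T^-$ and $T^+$ are $G_L$-stable. This gives the bijection on objects in (1) for each $V$. The bijection on morphisms is Lemma \ref{lem:rational} together with Proposition \ref{prop:morphisms}. The same discussion shows that $\breve{\sM}(T)$ descends to $\sD$ if $T$ is small and $G_L$-stable. The converse in (2) is Corollary \ref{cor:criterion}.
\end{proof}

\begin{cor} \label{cor:low}
Let $r \leq p-2$. Then $\Tcr$ and $T \mapsto \sM(T)$ are quasi-inverse anti-equivalences between $\Mod_S^r$ and the category of $G_L$-stable lattices in semistable representations with Hodge-Tate weights in $[0,r]$.
\end{cor}

\begin{proof}
Every $I_L$-stable lattice $T$ is small, $T^- = T$ by Lemma \ref{lem:valuation}(4), and $T^+$ is functorial in $T$. So $\mathrm{Pair}_L^r$ is the category of $G_L$-stable lattices. We have $\Tcr(\sM(T)) = T$ by Lemma \ref{lem:recover}.
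\end{proof}

The correspondences above do not change $V$, so they restrict to crystalline representations.

\section{Strongly divisible lattices of weight at least \texorpdfstring{$p-1$}{p-1}} \label{sec:high}

\subsection{Weight \texorpdfstring{$p-1$}{p-1}}

Let $r = p-1$. Then every $I_L$-stable lattice is small. Also $V^{\mm} \subset V^{\circ}$, because $\chi^{p-1}$ is non-trivial on $I_L$. Let $\mathcal{P}$ be the category of pairs $(\Lambda, \rho)$ described in Theorem \ref{thm:intro-3}. Its morphisms are the $G_L$-equivariant maps of lattices commuting with $\rho$.

\begin{thm} \label{thm:boundary}
There is an anti-equivalence $\sM \mapsto (\Lambda, \rho)$ from $\Mod_S^{p-1}$ to $\mathcal{P}$ with $\Lambda = \Tcr(\sM)$. The $G_L$-stable lattices $T$ with $\sM(T) = \sM$ are the kernels of the $G_L$-equivariant extensions of $\rho$ to $\Lambda$.
\end{thm}

\begin{proof}
Let $T$ be an $I_L$-stable lattice, and put $\Lambda = T^+$. Then $\Lambda^{\mm} = p^{-1}T^{\mm}$, and $\Lambda^{\mm}/p\Lambda^{\mm} \to \Lambda/T$ is an isomorphism. So we get a map $\widetilde{\rho}\colon \Lambda \to \Lambda^{\mm}/p\Lambda^{\mm}$ with kernel $T$, extending the projection of $\Lambda^{\mm}$. It is $I_L$-invariant, since $\chi^{p-1} \equiv 1$ modulo $p$. Let $\rho$ be its restriction to $\Lambda^{\circ}$, whose kernel is $T^{\circ}$. By Lemma \ref{lem:valuation}(4),
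\[
T^- = \ker\rho + p\Lambda, \qquad \ker\rho = T^- \cap V^{\circ}, \qquad \Lambda^{\circ} = \ker\rho + \Lambda^{\mm}.
\]
Thus $(T^-, T^+)$ and $(\Lambda, \rho)$ determine each other. If $\Lambda$ is $G_L$-stable, then $T^-$ is $G_L$-stable exactly when $\rho$ is equivariant. Likewise, an equivariant map $\Lambda_1 \to \Lambda_2$ sends $T_1^-$ into $T_2^-$ exactly when it commutes with $\rho$. So we get a fully faithful functor $\mathrm{Pair}_L^{p-1} \to \mathcal{P}$.

Let $(\Lambda, \rho) \in \mathcal{P}$. Since $\Lambda/\Lambda^{\circ}$ is free, $\rho$ extends to a homomorphism $\widetilde{\rho}$ on $\Lambda$. Every such extension is $I_L$-invariant, because $\rho$ kills $(\sigma-1)\Lambda$ for $\sigma \in I_L$. Its kernel $T$ is $I_L$-stable, with $T^{\mm} = p\Lambda^{\mm}$ and $T + \Lambda^{\mm} = \Lambda$. So $T$ gives back $(\Lambda, \rho)$, and $T$ is $G_L$-stable exactly when $\widetilde{\rho}$ is equivariant. We conclude by Theorem \ref{thm:main} and Lemma \ref{lem:recover}.
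\end{proof}

In particular, $\Tcr$ is an anti-equivalence on the objects with $V^{\mm} = 0$, and $T \mapsto \sM(T)$ is an anti-equivalence on the objects with $V^{\circ} = V$.

\begin{cor} \label{cor:sharp}
\begin{enumerate}
\item For every $L$ and every $r \geq p-1$, some $G_L$-stable lattice in a semistable representation with Hodge-Tate weights in $[0,r]$ is not of the form $\Tcr(\sM)$ with $\sM \in \Mod_S^r$.
\item The functor $\Tcr$ is fully faithful on $\Mod_S^{p-1}$ if and only if $e = 1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If $r \geq p$, the trivial representation $\Q_p$ has no small lattice. So $\sD(\Q_p)$ contains no strongly divisible lattice of weight $r$.

Let $r = p-1$. Let $\Lambda_{\pi}$ be the lattice with basis $x_0, x_1$, where $\sigma(x_1) = \chi(\sigma)x_1$ and $\sigma(x_0) = x_0 + c_0(\sigma)x_1$. It is semistable with weights $0$ and $1$, its periods being $(x_0, x_1) \mapsto (1, 0)$ and $(x_0, x_1) \mapsto (\mathfrak{u}, t)$. Suppose $\Lambda = \mathrm{Sym}^{p-1}\Lambda_{\pi}$ is of the form $\Tcr(\sM)$. By the proof of Theorem \ref{thm:boundary}, there is an $I_L$-invariant map $\widetilde{\rho}\colon \Lambda \to \Lambda^{\mm}/p\Lambda^{\mm}$ with $\widetilde{\rho}(x_1^{p-1}) \neq 0$. By Lemma \ref{lem:generate} for $\breve{L}$, we have $c_0(I_L) = \Z_p$. So $\widetilde{\rho}((x_0 + ax_1)^{p-1})$ does not depend on $a$. Hence $\widetilde{\rho}$ kills
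\[
\sum_{a=0}^{p-1}(x_0 + ax_1)^{p-1} \equiv -x_1^{p-1} \pmod{p\Lambda},
\]
which is a contradiction.

(2) If $e = 1$, this follows from Lemma \ref{lem:recover} and the last assertion of Proposition \ref{prop:morphisms}. Let $e \geq 2$. By \cite{TO70}, there is a finite flat group scheme $\mathcal{H}$ of order $p$ over $\cO_L$ with special fiber $\alpha_p$. By a theorem of Raynaud \cite[Thm.~3.1.1]{BBM82}, it embeds in a $p$-divisible group over $\cO_L$. Let $\mathcal{G}$ be the quotient of the connected part of this group by its multiplicative part. Then $\mathcal{H} \to \mathcal{G}$ is a closed immersion, as one checks on the special fiber. All Newton slopes of $\mathcal{G}$ lie strictly between $0$ and $1$.

The representation $V_p\mathcal{G}$ of $G_L$ is crystalline with weights in $\{0,1\}$. Indeed, $\mathcal{G} \otimes \cO_L/p$ is isogenous to $\mathcal{G}_k \otimes_k \cO_L/p$. Evaluating contravariant Dieudonn\'e crystals on $\OAcr$ gives
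\[
\OBcr \otimes_{\cO_{L_0}} \mathbb{D}(\mathcal{G}_k)(\cO_{L_0}) \cong \OBcr \otimes_{\Acr} \mathbb{D}(\mathcal{G})(\Acr) \cong (V_p\mathcal{G})^{\vee} \otimes \OBcr,
\]
where the second map is the crystalline comparison isomorphism for $\mathcal{G}$ over $\cO_{K_g}$ \cite[Sec.~6]{Fal99}. Both maps are $G_L$-equivariant by functoriality.

Put $\Lambda_1 = ((T_p\mathcal{G})^{\otimes (p-1)})^{\vee}(p-1)$. This is a crystalline lattice with weights in $[0,p-1]$, and its slopes lie strictly between $0$ and $p-1$. So $\Lambda_1^{\mm} = 0$ and $\Lambda_1^{\circ} = \Lambda_1$. The $(p-1)$-th power of an $\F_p$-valued character is trivial. Hence the line $\mathcal{H}(\overline{L}) \subset T_p\mathcal{G}/p$ gives a $G_L$-invariant surjection $\psi\colon \Lambda_1 \to \F_p$.

Let $\Lambda = \Lambda_1 \oplus \Z_p(p-1)$. Then $\Lambda^{\circ} = \Lambda$ and $\Lambda^{\mm}/p\Lambda^{\mm} = \F_p$. The maps $\rho(x, x') = \overline{x'}$ and $\rho'(x, x') = \psi(x) + \overline{x'}$ give two objects of $\mathcal{P}$. The identity of $\Lambda$ is not a morphism between them, so $\Tcr$ is not full.
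\end{proof}

\subsection{Ramified coefficients}

Let $F \subset L$ be a finite extension of $\Q_p$, with ramification index $e_F$ and uniformizer $\pi_F$. If $V$ is $F$-linear, then $F$ acts on $D_L$ in two ways: through $V$, and through $F \subset L$.

\begin{thm} \label{thm:coeff}
Let $r \leq e_F(p-2)$. Suppose that $V$ is $F$-linear and that the two actions of $F$ on $D_L/\Fil^rD_L$ agree. Then $T \mapsto \sM(T)$ is a bijection from the $G_L$-stable $\cO_F$-lattices in $V$ to the $\cO_F$-stable strongly divisible lattices of weight $r$ in $\sD(V)$.
\end{thm}

\begin{proof}
Let $T$ be an $I_L$-stable lattice, and put $B = E^rA^{-1}$. The image $Q \cong \fS_g^n/B\fS_g^n$ of $\fS_g\varphi(\bfm)$ is a lattice in $\sD_g/\Fil^r\sD_g$. We claim that if $Q$ is $\cO_F$-stable, then $T$ is small and $T^- = T$.

Write $[\pi_F]$ for the action of $\pi_F$ on $Q$ through $V$. Choose $a \in u^{e/e_F}\fS^{\times}$ with $a(\pi) = \pi_F$. We have $Q[p^{-1}]/E = K_g \otimes_L (D_L/\Fil^rD_L)$. So by hypothesis, $a - [\pi_F]$ maps $Q[p^{-1}]$ into $EQ[p^{-1}]$, and therefore $(a - [\pi_F])^r$ kills $Q$. Since $[\pi_F]^{e_F}$ kills $Q/pQ$, so does $a^{r+e_F-1}$. Hence
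\[
v(A) - r = v(\overline{B}{}^{-1}) \geq -\frac{r+e_F-1}{e_F} > -(p-1),
\]
and the claim follows from Lemma \ref{lem:valuation}(4).

If $T$ is a $G_L$-stable $\cO_F$-lattice, then $Q$ is $\cO_F$-stable. By the claim and Theorem \ref{thm:main}, $\sM(T)$ is an $\cO_F$-stable strongly divisible lattice, and it determines $T = T^-$. Conversely, let $\sM$ be an $\cO_F$-stable strongly divisible lattice, and choose $T$ as in Theorem \ref{thm:main}(1). By Proposition \ref{prop:criterion}, $Q$ is the image of $S_g\sM$, so it is $\cO_F$-stable. Then $T = T^-$, which is stable under $G_L$ and $\cO_F$ by Theorem \ref{thm:main}. Thus $\sM = \sM(T)$.
\end{proof}

For example, let $\chi_F$ be a Lubin-Tate character of $F$, and suppose $F \neq \Q_p$. The theorem applies to $V = F(\chi^r\chi_F^{-r})$, which has both $0$ and $r$ as Hodge-Tate weights. So for odd $p$ and sufficiently ramified $L$, the weights of a small lattice can be arbitrarily far apart.

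\end{document}
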